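\documentclass{amsart}
\usepackage{amssymb,hyperref}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\g}{\mathfrak g}
\newcommand{\n}{\mathfrak n}
\newcommand{\X}{{\mathcal X}}
\newcommand{\sHom}{{\mathcal H}om}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title{Tangent Spaces to Character Varieties without Slices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\rho$ be a completely reducible representation of a finitely generated group $\Gamma$ in a complex reductive group $G$, with centralizer $S_\rho$. Sikora showed that the tangent space to the character scheme at $[\rho]$ is $H^1(\Gamma,\Ad\rho)$ if $\rho$ is good, and that it is
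$$T_0\big(H^1(\Gamma,\Ad\rho)//S_\rho\big)$$
if $\rho$ is scheme smooth. His proof rests on Luna's \'etale slice theorem. We give a short direct proof, in which the slice is replaced by the eigenspace decomposition of one $G$-invariant derivation.

We then deduce his theorem that the character variety of a $3$-manifold has isotropic image in that of its boundary, and Lagrangian image under a reducedness assumption.
\end{abstract}

\maketitle
\tableofcontents

\section{Summary of Results}
\label{s_sum}

Throughout, $\Gamma$ is a finitely generated group and $G$ is a complex reductive algebraic group with Lie algebra $\g$ and center $C(G)$. A representation $\rho:\Gamma\to G$ is {\em irreducible} if no proper parabolic subgroup contains its image. It is {\em completely reducible} if each parabolic subgroup containing its image has a Levi subgroup which contains it too. We write $S_\rho$ for the centralizer of $\rho(\Gamma)$ and call $\rho$ {\em good} if it is irreducible and $S_\rho=C(G)$.

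The representations are the closed points of an affine scheme $\sHom(\Gamma,G)$, on which $G$ acts by conjugation, and $\rho$ is {\em scheme smooth} if this scheme is non-singular at $\rho$. The quotient $\X_G(\Gamma)=\sHom(\Gamma,G)//G$ is the {\em character scheme}. Its reduction, $X_G(\Gamma)$, is the {\em character variety}. Our purpose is to give a simple proof of the following theorem of Sikora, \cite[Thm.~1 and \S13]{Si}.

\begin{theorem}\label{main}
Let $\rho:\Gamma\to G$ be completely reducible.\\
(1) The differential of the quotient map induces a natural linear map
$$\phi: H^1(\Gamma,\Ad\rho)\to T_{[\rho]}\,\X_G(\Gamma).$$
(2) If $\rho$ is good, then $\phi$ is an isomorphism.\\
(3) If $\rho$ is scheme smooth, then
$$T_0\big(H^1(\Gamma,\Ad\rho)//S_\rho\big)\simeq T_{[\rho]}\,\X_G(\Gamma)=T_{[\rho]}\,X_G(\Gamma).$$
\end{theorem}

Earlier versions are due to Lubotzky and Magid for $GL(n,\C)$, \cite[Thm.~2.13]{LM}, and to Heusener and Porti for $PSL(2,\C)$, \cite[Prop.~5.2]{HP}. The proof in \cite{Si} applies Luna's \'etale slice theorem and Luna's linearization lemma, \cite{Lu}. One can also approach the theorem through Alper's description of the completed local rings of good moduli spaces, \cite{Al}, which is based on the deformation theory of stacks.

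Our proof takes place in the ring $A$ of invariant functions, filtered by the order of vanishing along the orbit of $\rho$. Hilbert's finiteness theorem shows that only finitely many steps of this filtration affect the tangent space, and the associated graded ring is a quotient of $\C[H^1(\Gamma,\Ad\rho)]^{S_\rho}$, cf.\ Section \ref{s_filt}. That is already enough for (2). For (3), we find an invariant derivation which acts on the $k$-th graded piece as multiplication by $k$. Its eigenspaces split the filtration, modulo any given step, cf.\ Section \ref{s_euler}. No slices, \'etale maps or completions appear, and we do not need to know that $S_\rho$ is reductive.

The two lemmas of Section \ref{s_filt} are not new. Facts of this kind are among the first steps in proofs of Luna's theorem, cf.\ \cite{Kn,Lo}. The derivation is an algebraic version of the Euler-like vector fields of Bursztyn, Lima and Meinrenken, \cite{BLM}. Meinrenken, \cite[\S3]{Me}, points out that such fields can be averaged over a compact group to produce equivariant normal forms. Our contribution is the observation that an averaged Euler-like derivation, acting on a finite dimensional quotient of $A$, makes the slice theorem unnecessary here.

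Theorem \ref{main} leads quickly to the other principal result of \cite{Si}. Let $M$ be a compact connected orientable $3$-manifold whose boundary $F$ is connected and has genus $g\geq 2$, and let $r:\pi_1(F)\to\pi_1(M)$ be induced by the inclusion. We write $X_G(M)$ for $X_G(\pi_1(M))$, and so on. The classes of good representations of $\pi_1(F)$ form a complex manifold $X_G^g(F)$. It carries Goldman's symplectic form $\omega_B$, determined by a non-degenerate symmetric $\Ad$-invariant form $B$ on $\g$, \cite{Go}. Put
$$Z=X_G^g(F)\cap r^*X_G(M),$$
and let $Y_G(M)$ be the set of points of $Z$ near which $Z$ is a complex submanifold.

\begin{theorem}[{\cite[Thms.~6, 7 and \S15]{Si}}]\label{lagr}
Let $\rho$ range over the representations $\pi_1(M)\to G$ for which $\rho r$ is good.\\
(1) The image of $T_{[\rho]}\,\X_G(M)$ in $T_{[\rho r]}\,X^g_G(F)$ is Lagrangian.\\
(2) $Y_G(M)$ is an isotropic submanifold of $X_G^g(F)$.\\
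(3) The classes $[\rho r]$ with $\rho$ scheme smooth form an immersed Lagrangian submanifold of $X_G^g(F)$.\\
(4) Suppose that $\sHom(\pi_1(M),G)$ is reduced at $\rho$, or that $\X_G(M)$ is reduced at $[\rho]$. If $[\rho r]\in Y_G(M)$, then its connected component in $Y_G(M)$ is Lagrangian.
\end{theorem}

The deduction, in Section \ref{s_lagr}, is a shortened form of the one in \cite{Si}. It is not needed for Theorem \ref{main}. For background on algebraic groups and commutative algebra we refer to \cite{Bo,Ma}.

\section{Reductive Groups}
\label{s_red}

For a one-parameter subgroup $\lambda$ of $G$, let $P_\lambda$ be the group of those $h\in G$ for which $\lim_{t\to 0}\lambda(t)h\lambda(t)^{-1}$ exists. The limit is a retraction of $P_\lambda$ onto the centralizer $L_\lambda$ of $\lambda$. We denote its kernel by $U_\lambda$. If $G$ is connected, the groups $P_\lambda$ are its parabolic subgroups, and the Levi subgroups of $P_\lambda$ are the $U_\lambda$-conjugates of $L_\lambda$. For disconnected $G$, such as $O(n,\C)$, we take this as the definition, following \cite[\S6]{BMR}.

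Recall that a $G$-module is {\em rational} if it is a union of finite dimensional algebraic representations. We use three classical facts.
\begin{enumerate}
\item[(R1)] Taking $G$-invariants is an exact functor on rational $G$-modules, \cite[Ch.~1, \S1]{MFK}.
\item[(R2)] (Hilbert) If $G$ acts rationally on a finitely generated commutative $\C$-algebra, then the subalgebra of invariants is finitely generated, \cite[Ch.~1, \S2]{MFK}.
\item[(R3)] (Hilbert--Mumford) If the orbit of a point $x$ of an affine $G$-variety is not closed, then for some $\lambda$ the limit $\lim_{t\to 0}\lambda(t)x$ exists and lies outside of that orbit, \cite[Thm.~1.4]{Ke}.
\end{enumerate}
The last one serves only to show that completely reducible representations have closed orbits.

\section{Orbits of Representations}
\label{s_orb}

Write $\sHom(\Gamma,G)=\Spec R$. The points of this scheme over a commutative $\C$-algebra $K$ are the homomorphisms $\Gamma\to G(K)$. A finite generating set of $\Gamma$ embeds it in a power of $G$, so $R$ is a finitely generated algebra with a rational $G$-action. Put $A=R^G$. Then $\X_G(\Gamma)=\Spec A$ and, by (R1), $\C[X_G(\Gamma)]=A/\sqrt 0$.

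Let $O$ be the orbit of $\rho$, with its reduced structure. It is a smooth variety isomorphic to $G/S_\rho$, and the orbit map $G\to O$ has surjective differential, \cite[Prop.~6.7]{Bo}. The first part of the next lemma goes back to Weil, \cite{We}, and the second to Richardson, \cite{Ri}, cf.\ \cite{BMR}.

\begin{lemma}\label{orbit}
(1) There are $S_\rho$-equivariant identifications
$$T_\rho\,\sHom(\Gamma,G)=Z^1(\Gamma,\Ad\rho),\qquad T_\rho\, O=B^1(\Gamma,\Ad\rho).$$
(2) If $\rho$ is completely reducible, then $O$ is closed.
\end{lemma}

\begin{proof}
(1) A tangent vector at $\rho$ is a lift of $\rho$ to a homomorphism into $G(\C[\ve]/(\ve^2))$. Write the lift as $\gamma\mapsto(1+\ve u(\gamma))\rho(\gamma)$, with $u:\Gamma\to\g$. It is a homomorphism exactly when $u(\gamma\gamma')=u(\gamma)+\Ad\rho(\gamma)\,u(\gamma')$. Conjugating $\rho$ by $1+\ve a$, for $a\in\g$, gives the coboundary $u(\gamma)=a-\Ad\rho(\gamma)\,a$. Conjugating a lift by $s\in S_\rho$ replaces $u$ by $\Ad(s)\,u$.

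(2) Suppose that $\rho_0=\lim_{t\to 0}\lambda(t)\rho\lambda(t)^{-1}$ exists. Then $\rho(\Gamma)\subset P_\lambda$, so $v\rho v^{-1}$ has values in $L_\lambda$ for some $v\in U_\lambda$. The retraction $P_\lambda\to L_\lambda$ fixes $v\rho v^{-1}$ and kills $v$. Hence $\rho_0=v\rho v^{-1}\in O$, and (R3) applies.
\end{proof}

\section{Invariants Vanishing along an Orbit}
\label{s_filt}

Until the end of Section \ref{s_tan}, $\rho$ is completely reducible. Let $I\subset R$ be the ideal of the closed orbit $O$, and put
$$A_k=(I^k)^G,\qquad \gr A=\bigoplus_{k\geq 0}A_k/A_{k+1},$$
where $I^0=R$. An invariant function vanishes on $O$ as soon as it vanishes at $\rho$. Therefore $A_1$ is the maximal ideal $\n\subset A$ of the point $[\rho]$, and $T_{[\rho]}\,\X_G(\Gamma)$ is dual to $\n/\n^2$.

\begin{lemma}\label{rees}
There is $d\geq 2$ such that $A_k=\sum_{0<i<k}A_iA_{k-i}$ for all $k\geq d$. In particular, $A_d\subset\n^2$.
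\end{lemma}

\begin{proof}
The Rees algebra $\bigoplus_k I^kt^k\subset R[t]$ is finitely generated. By (R2), its algebra of invariants, $\bigoplus_k A_kt^k$, has finitely many homogeneous generators. Take $d\geq 2$ greater than their degrees. A monomial of degree $k\geq d$ in the generators has at least two factors of positive degree.
\end{proof}

Put $H=H^1(\Gamma,\Ad\rho)$, and let
$$P=\C[H]^{S_\rho}=\bigoplus_{k\geq 0}P_k,\qquad P_k=(\Sym^kH^*)^{S_\rho},$$
be the coordinate ring of $H//S_\rho$. By Lemma \ref{orbit}(1), the differential $df_\rho$ of any $f\in I$ is an element of $H^*$.

If $\rho$ is scheme smooth, then by homogeneity $\Spec R$ is smooth at every $x\in O$. Since $O$ is smooth as well, the local ring $R_x$ then has a regular system of parameters $t_1,\dots,t_n$ such that
\begin{equation}\label{coord}
I_x=(t_1,\dots,t_c)
\end{equation}
for some $c$, \cite[Thm.~14.2]{Ma}.

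\begin{lemma}\label{graded}
There is an epimorphism of graded algebras $\mu:P\to\gr A$. In degree one it is bijective, with inverse $f\mapsto df_\rho$. If $\rho$ is scheme smooth, then $\mu$ is an isomorphism.
\end{lemma}

\begin{proof}
Multiplication gives an equivariant epimorphism of graded algebras
\begin{equation}\label{sym}
\Sym_{R/I}(I/I^2)\longrightarrow\bigoplus_{k\geq 0}I^k/I^{k+1},
\end{equation}
which is the identity in degree one. If $\rho$ is scheme smooth, then it is an isomorphism, because the generators in (\ref{coord}) form a regular sequence, \cite[Thm.~16.2]{Ma}. Let $\mu$ be the induced map on invariants. By (R1), it is onto and its target is $\gr A$. It remains to identify its source with $P$.

The finitely generated $\C[O]$-module $I/I^2$ is free over some non-empty open set, so by homogeneity it is locally free. Thus it is the module of sections of an equivariant vector bundle $N$ on $O$. Since $O$ is smooth, the conormal sequence
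$$0\to I/I^2\to\Omega_R\otimes_R R/I\to\Omega_{R/I}\to 0$$
is split exact, \cite[Thm.~25.2]{Ma}. Hence $f\mapsto df_\rho$ identifies the fiber of $N$ at $\rho$ with the annihilator of $T_\rho\,O$, which is $H^*$. An invariant section of $\Sym^kN$ over $O=G/S_\rho$ is determined by its value at $\rho$, and that value is fixed by $S_\rho$. Conversely, every fixed vector $w$ is the value of the invariant section $h\cdot\rho\mapsto h\cdot w$, $h\in G$. So evaluation at $\rho$ identifies the invariants of the left side of (\ref{sym}) with $P$.
\end{proof}

\begin{example}
The ideal $A_2$ can be larger than $\n^2$. For the trivial representation $\Z\to SL(2,\C)$, the ideal $\n$ is generated by $\tr h-2=-\det(h-1)$, which vanishes to second order at $h=1$. So $A_2=\n$ and $\phi=0$. The cotangent space $\n/\n^2$ is accounted for in degree two, by the generator of $P=\C[\det]$.
\end{example}

\section{Euler-like Derivations}
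\label{s_euler}

\begin{lemma}\label{euler}
If $\rho$ is scheme smooth, then there is a $\C$-derivation $D:R\to I$ which commutes with $G$ and satisfies $Df-f\in I^2$ for all $f\in I$.
\end{lemma}

\begin{proof}
By the Leibniz rule, every derivation $R\to I$ induces an $R$-linear endomorphism of $I/I^2$. This defines an equivariant map of $R$-modules
$$\Der_\C(R,I)=Hom_R(\Omega_R,I)\longrightarrow\End_R(I/I^2).$$
We claim that the identity lies in its image. Both sides commute with localization, so this can be checked at each closed point $x$. If $x\notin O$, the target vanishes at $x$. If $x\in O$, then in the coordinates (\ref{coord}) the identity is the image of $\sum_{i\leq c}t_i\,\partial/\partial t_i$.

A derivation is determined by its restriction to a finite dimensional $G$-stable subspace $W$ generating $R$. Hence $\Der_\C(R,I)$ embeds in $W^*\otimes I$ and is a rational $G$-module. The identity is an invariant element of its image so, by (R1), it has an invariant preimage $D$.
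\end{proof}

\begin{proposition}\label{split}
If $\rho$ is scheme smooth, then for every $d\geq 1$ the algebras $A/A_d$ and $P/P_{\geq d}$ are isomorphic.
\end{proposition}

\begin{proof}
Take $D$ as in Lemma \ref{euler}. We have $D(R)\subset I$ and, for $f_1,\dots,f_k\in I$,
$$D(f_1\cdots f_k)\equiv k\,f_1\cdots f_k\pmod{I^{k+1}}.$$
Since $D$ commutes with $G$, it preserves every $A_k$, and it acts on $A_k/A_{k+1}$ as multiplication by $k$. Consequently $D(D-1)\cdots(D-d+1)$ annihilates $A/A_d$, and
$$A/A_d=E_0\oplus\dots\oplus E_{d-1},$$
where $E_k$ is the $k$-eigenspace of $D$. For $k<d$, the eigenvalue $k$ occurs in no graded piece other than $A_k/A_{k+1}$. So $E_k$ lies in $A_k/A_d$ and maps isomorphically onto $A_k/A_{k+1}$. By the Leibniz rule $E_iE_j\subset E_{i+j}$, where $E_k=0$ for $k\geq d$. Therefore these maps add up to an isomorphism of algebras $A/A_d\to\gr A/(\gr A)_{\geq d}$. Finally, $\gr A\simeq P$ by Lemma \ref{graded}.
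\end{proof}

\section{Tangent Spaces to Character Varieties}
\label{s_tan}

\begin{proof}[Proof of Theorem \ref{main}]
(1) The quotient map $\sHom(\Gamma,G)\to\X_G(\Gamma)$ is constant on $O$. By Lemma \ref{orbit}(1), its differential at $\rho$ descends to a linear map $\phi$ on $H$. The transpose of $\phi$ is
\begin{equation}\label{transpose}
\n/\n^2\to H^*,\qquad f\mapsto df_\rho.
\end{equation}
Given homomorphisms $\alpha:\Gamma'\to\Gamma$ and $\beta:G\to G'$, the morphism $\rho\mapsto\beta\rho\alpha$ of representation schemes descends to the character schemes, and its differential sends a cocycle $u$ to $d\beta\circ u\circ\alpha$. Hence $\phi$ is natural in $\Gamma$ and in $G$, by the chain rule.

(2) The group $S_\rho=C(G)$ acts trivially on $H$, so $P=\Sym H^*$. By Lemma \ref{graded}, $\gr A$ is generated in degree one. Thus $A_k\subset\n^2+A_{k+1}$ for all $k\geq 2$. With $d$ as in Lemma \ref{rees}, we get
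$$\n^2\subset A_2\subset\n^2+A_d=\n^2.$$
So $\n/\n^2=A_1/A_2$, and (\ref{transpose}) is an isomorphism by the degree one part of Lemma~\ref{graded}.

(3) Take $d$ as in Lemma \ref{rees}. That lemma gives $A_d\subset\n^2$ and, since $P\simeq\gr A$, also $P_{\geq d}\subset(P_{\geq 1})^2$. Dividing a ring by an ideal contained in the square of a maximal ideal does not change the tangent space at the corresponding point. Hence $T_{[\rho]}\,\X_G(\Gamma)$ and $T_0(H//S_\rho)$ are the tangent spaces of the local algebras $A/A_d$ and $P/P_{\geq d}$. These algebras are isomorphic by Proposition \ref{split}.

Finally, $\gr A\simeq P\subset\C[H]$ has no non-zero nilpotents, so no nilpotent element of $A$ belongs to $A_k\setminus A_{k+1}$ for any $k$. Therefore $\sqrt 0\subset A_d\subset\n^2$, and $T_{[\rho]}\,X_G(\Gamma)=T_{[\rho]}\,\X_G(\Gamma)$.
\end{proof}

\begin{remark}
Apart from naturality, the proof works for any closed orbit $O$ in any affine $G$-scheme of finite type, with $H$ the normal space to $O$. Applied to the reduction of $\sHom(\Gamma,G)$, it gives the version of Theorem \ref{main} for representation varieties stated in \cite[\S13]{Si}.
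\end{remark}

\section{$3$-manifolds and Lagrangian Subspaces}
\label{s_lagr}

We first recall the structure of $X_G^g(F)$. Good representations form a Zariski open set, \cite[\S1]{JM}. Moreover, a representation which has the same class as a good representation $\sigma$ is conjugate to $\sigma$. Indeed, the closure of its orbit contains the closed orbit of $\sigma$, which has the largest possible dimension, $\dim G-\dim C(G)$. It follows that $X_G^g(F)$ is open in $X_G(F)$.

Let $\sigma:\pi_1(F)\to G$ be good. By Poincar\'e duality, both $H^0(F,\Ad\sigma)$ and $H^2(F,\Ad\sigma)$ have dimension $\dim C(G)$. The Euler characteristic then yields Goldman's count,
$$\dim Z^1(\pi_1(F),\Ad\sigma)=(2g-1)\dim G+\dim C(G)=2g\dim G-\dim\,[G,G].$$
The scheme $\sHom(\pi_1(F),G)$ is a fiber of the product of commutators $G^{2g}\to[G,G]$. The count shows that this map is a submersion at $\sigma$, so $\sigma$ is scheme smooth. By Theorem \ref{main},
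$$T_{[\sigma]}\,X_G^g(F)=T_{[\sigma]}\,\X_G(F)=H^1(F,\Ad\sigma).$$
The dimension of this space does not depend on $\sigma$, so the variety $X_G^g(F)$ is smooth. On this space, $\omega_B$ is the cup product with coefficients paired by $B$, \cite{Go}.

The next lemma is the classical ``half lives, half dies'' argument.

\begin{lemma}\label{half}
For every $\rho:\pi_1(M)\to G$, the image $L_\rho$ of the restriction map $r^*:H^1(M,\Ad\rho)\to H^1(F,\Ad\rho r)$ is Lagrangian.
\end{lemma}

\begin{proof}
Let $\delta:H^1(F,\Ad\rho r)\to H^2(M,F,\Ad\rho)$ be the connecting map, so that $\ker\delta=L_\rho$. By Poincar\'e--Lefschetz duality, the cup product and $B$ define a perfect pairing $\langle\ ,\ \rangle$ of $H^1(M,\Ad\rho)$ with $H^2(M,F,\Ad\rho)$, and $\omega_B(r^*a,b)=\pm\langle a,\delta b\rangle$. Hence $L_\rho^\perp=\ker\delta=L_\rho$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lagr}]
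Let $V$ be the preimage of $X_G^g(F)$ in either $\sHom(\pi_1(M),G)$ or $\X_G(M)$. It is an open subscheme, and the restriction map $q:V\to X_G^g(F)$ has image $Z$. Every closed point $v\in V$ is given by a representation $\rho$ such that $\rho r$ is good, and then $\rho$ is good too. By Lemma \ref{orbit}(1) and Theorem \ref{main}(1),(2), for both choices of $V$ we have
\begin{equation}\label{dq}
dq(T_vV)=L_\rho.
\end{equation}
With Lemma \ref{half}, this proves (1). From now on we use the complex topology.

(2) Let $C$ be a connected component of $Y_G(M)$. It is open in $Z$, so $q^{-1}(C)$ is open in $V$. Taking non-singular loci repeatedly, we decompose $q^{-1}(C)$ into countably many complex manifolds $V_i$, whose images cover $C$. By Sard's theorem, the common regular values $y$ of the maps $V_i\to C$ are dense in $C$. For such $y=q(v)$, with $v\in V_i$, the space $T_yC=dq(T_vV_i)$ is isotropic by (\ref{dq}). By continuity, $\omega_B$ vanishes on $C$.

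(3) By (\ref{dq}), $q$ has constant rank $\frac12\dim X^g_G(F)$ on the non-singular locus of the scheme $V$. By the constant rank theorem and (\ref{dq}), every point of that locus has arbitrarily small neighborhoods whose images are Lagrangian submanifolds. For $V\subset\sHom(\pi_1(M),G)$, this is the assertion.

(4) Choose $V$ so that it is reduced at the point $v$ given by $\rho$, and let $C$ be the component containing $q(v)$. The scheme $V$ is reduced near $v$, so the open neighborhood $q^{-1}(C)$ of $v$ contains a non-singular point of $V$. By the proof of (3), $C$ contains a Lagrangian submanifold. Since $C$ is connected and isotropic, it is Lagrangian.
\end{proof}

\end{document}
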